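\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\setlist[enumerate]{label=(\alph*),leftmargin=1.8em,itemsep=3pt}

\newcommand{\mc}{\mathcal}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\QZ}{\mathbb Q/\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sur}{\mathrm{Sur}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pihat}{\widehat\pi_1}
\newcommand{\Os}{\Omega^{\mathrm s}}
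\newcommand{\dist}{\xrightarrow{\mathrm{dist}}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Universality thresholds for random 3-manifold groups]
{Universality thresholds for random 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, how long a random word in the genus $g$ mapping class group must be for the profinite fundamental group of the associated $3$-manifold to follow the Sawin--Wood measure $\mu$. For the lazy walk on the Lickorish generators, $Cg\log g$ steps suffice, where $C$ is an absolute constant, and $\frac13g\log g$ steps do not. The limit is universal. It arises from open books as well as from Heegaard splittings, and from arbitrary coset-balanced steps on adjacent handles once the length grows faster than $g\log g$. The proof rests on a spectral gap of order $1/g$ for the action of the mapping class group on homomorphisms to a finite group, with a constant that in large genus does not depend on the finite group. For automorphisms of free groups, the same method gives the threshold for convergence to the Liu--Wood measure $\mu_u$ in a model with dependent relations.
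\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

Let $\Sigma_g$ be a compact oriented surface of genus $g$ with one boundary component. Its fundamental group $F$ is free on $a_1,b_1,\ldots,a_g,b_g$, and its mapping class group $\Gamma_g$ is the group of automorphisms of $F$ that fix $\partial:=[a_1,b_1]\cdots[a_g,b_g]$, where $[a,b]:=aba^{-1}b^{-1}$. An element $\phi\in\Gamma_g$ determines two closed oriented $3$-manifolds. The \emph{Heegaard splitting} $M_\phi$ is obtained by capping off $\Sigma_g$ and attaching two handlebodies, in which the $b_i$ and the $\phi(b_i)$, respectively, bound disks. The \emph{open book} $N_\phi$ has page $\Sigma_g$ and monodromy $\phi$. Their fundamental groups are
$$
\pi_1(M_\phi)=F/\ncl{b_i,\ \phi(b_i):1\le i\le g},\qquad
\pi_1(N_\phi)=F/\ncl{\phi(a_i)a_i^{-1},\ \phi(b_i)b_i^{-1}:1\le i\le g}.
$$
Each construction yields all closed connected oriented $3$-manifolds. We write $\pihat(X)$ for the profinite completion of $\pi_1(X)$. The \emph{moment} of a random group $G$ at a finite group $H$ is the expected number $\bE(\#\Sur(G,H))$ of surjections. Convergence in distribution refers to the topology recalled in Section \ref{Sub22}.

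\begin{thm}[{\cite[Theorem 1.2]{SW24}}]\label{thm1a}
For each $g$, fix a finite generating set, containing the identity, of the mapping class group of the closed surface of genus $g$. Let $M$ be the Heegaard splitting glued by a uniformly random word of length $L$ in these generators. There is a probability measure $\mu$ on isomorphism classes of profinite groups such that $\pihat(M)$ converges in distribution to $\mu$ when first $L\to\infty$ and then $g\to\infty$.
\end{thm}

This model is due to Dunfield and Thurston \cite{DT06}, who showed that its moment at $H$ tends to
$$
m(H):=|[H,H]|\,|H_2(H,\bZ)|.
$$
Sawin and Wood computed $\mu$ explicitly and used it to decide which finite quotients a $3$-manifold group can have and avoid. The measure $\mu$ is the topological counterpart of the measures $\mu_u$ of Liu and Wood \cite{LW20}, which describe a free profinite group of large rank $n$ modulo $n+u$ Haar-random relations.

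The inner limit in Theorem \ref{thm1a} replaces the word by a Haar-random element of the profinite completion of the mapping class group, so the theorem gives no information about words of a specified length. For $\mu_u$, the corresponding gap was closed by Jung and Lee \cite{JL26}. They found that independent relations need about $\log n$ letters each, and that the limit is insensitive to the law of the factors. Their proofs write each moment as a sum of products of return probabilities, with one factor for each relation. No such factorization exists for a $3$-manifold, since a single mapping class produces all the relations. We find the threshold and prove universality in this setting.

\subsection{Main results}\label{Sub11}

For $1\le i<g$, identify $\Gamma_2$ with the subgroup $\Gamma_{\{i,i+1\}}\le\Gamma_g$ supported on the $i$-th and $(i+1)$-th handles. A \emph{local random word} of length $L$ is a product $\phi=Y_L\cdots Y_1$ of independent factors. To sample $Y_t$, choose a position $i\in\{1,\ldots,g-1\}$ uniformly, and then choose an element of $\Gamma_{\{i,i+1\}}$ according to a probability measure $\nu_{t,i}$. The \emph{step laws} $\nu_{t,i}$ may depend on $g$, $t$ and $i$, and need not be symmetric or finitely supported.

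Fix $0<\epsilon\le1/2$ and a finite generating set $S$ of $\Gamma_2$. We call a probability measure $\nu$ on $\Gamma_2$ \emph{$\epsilon$-spread} if $\nu(s)\ge\epsilon$ for all $s\in S\cup\{1\}$. As in \cite{JL26}, we call it \emph{$\epsilon$-coset-balanced} if each coset of each proper subgroup of finite index has measure at most $1-\epsilon$. The first condition implies the second.

\begin{thm}\label{thm1b}
Let $\phi_g\in\Gamma_g$ be a local random word of length $L_g$, and let $X_g$ be either $M_{\phi_g}$ or $N_{\phi_g}$.
\begin{enumerate}
\item There is a constant $C$, depending only on $S$ and $\epsilon$, with the following property. If the step laws are $\epsilon$-spread and $L_g\ge Cg\log g$, then $\bE(\#\Sur(\pi_1(X_g),H))\to m(H)$ for every finite group $H$, and $\pihat(X_g)\dist\mu$.
\item The same conclusions hold if the step laws are $\epsilon$-coset-balanced and $L_g/(g\log g)\to\infty$.
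\item If $L_g\le\frac13g\log g$, then, whatever the step laws are, the first Betti number of $X_g$ tends to infinity in probability, and no subsequence of $\pihat(X_g)$ converges in distribution.
\end{enumerate}
\end{thm}

The basic example is the \emph{lazy Lickorish walk}. Its step is the identity with probability $1/2$, and is otherwise uniform on the $3g-1$ Lickorish twists and their inverses. Each of these twists is supported on two adjacent handles. Sharing its mass equally among the positions that contain it exhibits the walk as a local random word with $\frac1{40}$-spread step laws, where $S$ consists of the five Lickorish twists in genus $2$. For this walk, every moment passes from infinity to its limiting value within a window of $O(g)$ steps.

\begin{cor}\label{cor1c}
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{thm1b}(a) or (b), $X_g$ is a rational homology sphere with probability tending to $1$.
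\item Let $\phi_g$ be given by $L_g$ steps of the lazy Lickorish walk, and let $H\ne1$ be finite. There are integers $L_H(g)$, lying between $\frac13g\log g$ and $Cg\log g$ for large $g$, such that $\bE(\#\Sur(\pi_1(M_{\phi_g}),H))$ tends to $m(H)$ if $(L_g-L_H(g))/g\to\infty$, and to $\infty$ if $(L_g-L_H(g))/g\to-\infty$.
\end{enumerate}
\end{cor}

Theorem \ref{thm1b} cannot be explained by equidistribution of $\phi$. A homomorphism $F\to H$ that is trivial on all but the first few handles spreads by at most one handle per $g-1$ steps on average, so $\phi$ needs at least order $g^2$ steps to equidistribute even in $\mathrm{Sp}_{2g}(\bF_2)$. What we prove instead is mixing from a typical starting point. For a local random word $\phi$ of length $L$, define an operator $P$ on $\ell^2(\Hom(F,H))$ by $Pf(x):=\bE(f(x\circ\phi))$. Let $\Pi$ be the operator that averages over $\Gamma_g$-orbits, and let $\|\cdot\|_\op$ and $\|\cdot\|_\tr$ be the operator norm and the trace norm.

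\begin{thm}\label{thm1d}
There are constants $c,C>0$, depending only on $S$ and $\epsilon$, such that the following hold for $\epsilon$-spread step laws, every finite group $H$, and all $g$ that are sufficiently large in terms of $H$, $S$ and $\epsilon$.
\begin{enumerate}
\item $\|P-\Pi\|_\op\le e^{-cL/g}$.
\item If $L\ge Cg\log g$, then $\|P-\Pi\|_\tr=O_H(1/g)$.
\end{enumerate}
\end{thm}

No form of property (T) or $(\tau)$ is used. The independence of $c$ from $H$ comes from an explicit configuration of three handles in genus $2$ (Lemma \ref{lem3a}), and it allows one constant $C$ to serve for all finite quotients in Theorem \ref{thm1b}(a). Since the space has dimension $|H|^{2g}$, part (a) alone controls the moments only when $L$ has order $g^2$. To reach $g\log g$, we decompose the space according to the intervals of handles on which a vector has no invariant component. A piece with $k$ such intervals has dimension exponential in $k$, and an induction on scales shows that it decays exponentially in $k$ at any prescribed rate.

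The argument also applies to $\Aut(F)$. Define local random words in $\Aut(F)$ by replacing $\Gamma_2$ with the full automorphism group of the free group on $a_1,b_1,a_2,b_2$, and $S$ with a finite generating set of that group. For a fixed integer $u\ge0$, let $G_{\phi,u}$ be the profinite group with the $2g$ generators $a_i,b_i$ and the $2g+u$ relations
$$
\phi(a_i)=a_i,\quad\phi(b_i)=b_i\quad(1\le i\le g),\qquad a_1=\cdots=a_u=1.
$$

\begin{thm}\label{thm1e}
Let $\phi_g\in\Aut(F)$ be a local random word of length $L_g$. Under the hypotheses of Theorem \ref{thm1b}(a) or (b), we have $G_{\phi_g,u}\dist\mu_u$. If $L_g\le\frac13g\log g$, then no subsequence of $G_{\phi_g,u}$ converges in distribution.
\end{thm}

Theorems \ref{thm1b}(b) and \ref{thm1e} are analogues of \cite[Theorem 1.2(a)]{JL26} for dependent relations. Earlier quantitative work on random Heegaard splittings, such as \cite{Kow08,LMW16}, keeps the genus fixed, while \cite{DT06,DW11,SW24} take the iterated limit. We know of no previous bound on the word length in Theorem \ref{thm1a}.

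The closest results come from linear models. For $H=\bZ/2\bZ$, the expected number of homomorphisms $\pi_1(M_\phi)\to H$ is the normalized collision probability of a random Clifford circuit. Dalzell, Hunter-Jones and Brand\~ao \cite{DHB22} showed that the collision probability of one-dimensional circuits with uniformly random gates reaches its limiting order at logarithmic depth. Logarithmic scales also govern the unitary designs of Schuster, Haferkamp and Huang \cite{SHH25} and the cokernels of the band matrices studied by M\'esz\'aros \cite{Mes24}. Our proof of the spectral gap adapts the martingale method of Nachtergaele \cite{Nac96}, which was applied to random circuits in \cite{BHH16}. The tracking of growing intervals in Section \ref{Sec4} is in the spirit of the Lieb--Robinson bound \cite{LR72}. We do not determine the best constant in Theorem \ref{thm1b}(a), and we do not know whether the narrow window of Corollary \ref{cor1c}(b) also holds for convergence in distribution.

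In Section \ref{Sec2} we reduce convergence to $\mu$ to the computation of refined moments, and we express these moments through unitary representations of $\Gamma_g$. Section \ref{Sec3} establishes the spectral gap for these representations, and Section \ref{Sec4} proves Theorem \ref{thm1d}. Theorem \ref{thm1b} and Corollary \ref{cor1c} are deduced in Section \ref{Sec5}, and Theorem \ref{thm1e} in Section \ref{Sec6}.

\section{Preliminaries}\label{Sec2}

\subsection{Notation and conventions}\label{Sub21}
\begin{itemize}
\item $H$ is a finite group, and homology has integer coefficients. Asymptotic notation refers to $g\to\infty$ with $H$ fixed. The symbol $\one_E$ denotes the indicator of a set $E$ and also the operator of multiplication by it. All $\ell^2$-spaces are taken with counting measure.

\item Elements of $[g]:=\{1,\ldots,g\}$ are \emph{handles}, and an \emph{interval} is a set of consecutive handles. For an interval $I$, set $F_I:=\langle a_i,b_i:i\in I\rangle$ and $\partial_I:=\prod_{i\in I}[a_i,b_i]$, and abbreviate $F_{\{i\}}$ to $F_i$. Let $\Gamma_I\le\Gamma_g$ be the group of automorphisms of $F_I$ that fix $\partial_I$, extended by the identity on the other generators. Then $\Gamma_I\le\Gamma_J$ for $I\subseteq J$, and the groups attached to disjoint intervals commute.

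\item We identify the position $i\in[g-1]$ with the interval $\{i,i+1\}$, and write $S_i$ for the copy of $S$ in $\Gamma_{\{i,i+1\}}$. If $|I|\ge2$, the sets $S_i$ with $\{i,i+1\}\subseteq I$ generate $\Gamma_I$, because the Lickorish twists do \cite[Chapter 4]{FM12}.

\item Set $\Omega:=\Hom(F,H)$, $\Os:=\Sur(F,H)$ and $\Omega^0:=\{x\in\Omega:x(b_i)=1\text{ for all }i\}$. We view $x\in\Omega$ as the tuple of pairs $x_i:=(x(a_i),x(b_i))$, and set $K_I(x):=x(F_I)$. The group $\Gamma_g$ acts on $\Omega$ by $x\mapsto x\phi:=x\circ\phi$.
\end{itemize}

We use four explicit elements of $\Gamma_2$. Write $(a,b,c,d):=(a_1,b_1,a_2,b_2)$, $k:=[a,b]$ and $t:=b^{-1}c$, and set
\begin{equation}\label{eq2a}
\begin{aligned}
\sigma&:(a,b,c,d)\mapsto(kck^{-1},\ kdk^{-1},\ a,\ b),&
\zeta&:(a,b,c,d)\mapsto(at,\ t^{-1}bt,\ t^{-1}ct,\ dt),\\
\theta&:(a,b,c,d)\mapsto(a,\ ba,\ c,\ dc),&
\psi&:(a,b,c,d)\mapsto(t,\ d,\ [t,d]^{-1}ad^{-1},\ dbd^{-1}).
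\end{aligned}
\end{equation}
In each case the four images generate the free group, and substitution shows that $[a,b][c,d]$ is preserved. Likewise $(a,b)\mapsto(ab,b)$ and $(a,b)\mapsto(a,ba)$ belong to $\Gamma_1$.

\subsection{Moments and convergence in distribution}\label{Sub22}

Given a finite set $\mc S$ of finite groups, let $\mc S^{\mathrm{cl}}$ be the class of quotients of subgroups of finite products of members of $\mc S$, and let $\pi^{\mc S}$ denote the pro-$\mc S^{\mathrm{cl}}$ completion of a group $\pi$. The measures $\mu$ and $\mu_u$ live on the space of profinite groups all of whose completions $\pi^{\mc S}$ are finite. The clopen sets $U_{\mc S,G}:=\{\pi:\pi^{\mc S}\cong G\}$ form a basis of its topology. Weak convergence to a probability measure is equivalent to convergence on each $U_{\mc S,G}$; see \cite[proof of Theorem 1.1]{LW20} and \cite[Section 1.3]{SW24}.

The moments $m(H)$ grow too fast to determine a distribution. Sawin and Wood overcome this by keeping track of the fundamental class and using the following parity theorem. Let $V$ be a symplectic space over a finite field $\Bbbk$ of characteristic $2$, and write the trace of its form as $B(v,w)-B(w,v)$ with $B$ bilinear over $\bF_2$. Let $\mc H$ be the central extension of $V$ by $\bZ/4\bZ$ with cocycle $2B$. It has exponent $4$. The group $\mathrm{ASp}(V)$ consists of the automorphisms of $\mc H$ that are trivial on $\bZ/4\bZ$ and $\Bbbk$-linear on $V$.

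\begin{prop}[{\cite[Theorem 1.1(3), (4)]{SW24}}]\label{prop2a}
Let $X$ be a closed oriented $3$-manifold, and let $V$ be an irreducible symplectic representation of $\pi_1(X)$ over a finite field $\Bbbk$. In odd characteristic, $\dim_\Bbbk H^1(\pi_1(X),V)$ is even. In characteristic $2$, if the representation lifts to $\mathrm{ASp}(V)$, then this dimension is congruent modulo $2$ to $\int_Xc_V$, for a class $c_V\in H^3(\mathrm{ASp}(V),\bF_2)$ that does not depend on $X$.
\end{prop}

The next criterion is in substance due to Sawin and Wood, and the use of parity goes back to Heath-Brown \cite{HB94}. We include a proof because we apply it to models other than that of Theorem \ref{thm1a}.

\begin{prop}\label{prop2b}
Let $X_n$ be random closed connected oriented $3$-manifolds. Suppose that
\begin{equation}\label{eq2b}
\lim_{n\to\infty}\bE(\#\{f\in\Sur(\pi_1(X_n),H):f_*[X_n]=\tau\})=\frac{m(H)}{|H_3(H)|}
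\end{equation}
for every finite group $H$ and every $\tau\in H_3(H)$. Then $\pihat(X_n)\dist\mu$.
\end{prop}

\begin{proof}
Write $\pi:=\pi_1(X_n)$. Call a quantity depending on $n$ \emph{determined} if it has a limit, and this limit is the same for all sequences satisfying \eqref{eq2b}. The model of Theorem \ref{thm1a} satisfies \eqref{eq2b} in the iterated limit \cite[Section 3]{SW24}. By a diagonal argument, some sequence satisfying \eqref{eq2b} converges to $\mu$. It therefore suffices to show that every probability $\bP(\pi^{\mc S}\cong G)$ is determined.

\emph{Step 1: tight surjections.}
Let $G$ be a finite group, $\tau\in H_3(G)$, and $\mc V$ a finite set of finite irreducible $G$-modules. Call $f\in\Sur(\pi,G)$ \emph{$\mc V$-tight} if the injective inflation map $H^1(G,V)\to H^1(\pi,V)$ is bijective for every $V\in\mc V$. Let $c_n(G,\tau,\mc V)$ be the expected number of $\mc V$-tight $f$ with $f_*[X_n]=\tau$. Given a surjection $E\to G$ of finite groups, the expected number of pairs consisting of such an $f$ and a surjective lift $\pi\to E$ is
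\begin{equation}\label{eq2c}
\sum_{\tau'\in H_3(E),\ \tau'\mapsto\tau}c_n(E,\tau',\mc V)
\end{equation}
if $H^1(E,V)=H^1(G,V)$ for all $V\in\mc V$, and is $0$ otherwise.

\emph{Step 2: every $c_n(G,\tau,\mc V)$ is determined.}
We induct on $|\mc V|$, for all $G$ and $\tau$ at once. The case $\mc V=\varnothing$ is \eqref{eq2b}. Consider a further irreducible module $V$, of characteristic $p$, and set $\Bbbk:=\mathrm{End}_G(V)$ and $q:=|\Bbbk|$. Let $\rho_n(r)$ be the contribution to $c_n(G,\tau,\mc V)$ of those $f$ for which $H^1(\pi,V)/H^1(G,V)$ has dimension $r$ over $\Bbbk$. We must show that $\rho_n(0)$ is determined.

A lift of $f$ to $G_e:=V^e\rtimes G$ is an $e$-tuple of cocycles, and it is surjective exactly when these are $\Bbbk$-linearly independent modulo $Z^1(G,V)$. So $f$ has $|Z^1(G,V)|^e\prod_{i=0}^{e-1}(q^r-q^i)$ surjective lifts. By \eqref{eq2c} and induction, the $\rho_n$-integral of each polynomial in $q^r$ is determined. By uniform integrability, any subsequential limit $\rho$ of $\rho_n$ has the limiting integrals. It remains to recover $\rho(0)$ from them.

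Let $\mc R_e$ be the image of the restriction $H^2(G_e,\QZ)\to H^2(V^e,\QZ)$. We view it as a group of $G$-invariant alternating $\bF_p$-bilinear forms on $V^e$. We have $|[G_e,G_e]|\le|G||B^1(G,V)|^e$, and the Lyndon--Hochschild--Serre spectral sequence gives $|H_2(G_e)|\le|H_2(G)||H^1(G,V^\vee)|^e|\mc R_e|$. Since $|\mathrm{GL}_e(\Bbbk)|\ge q^{e^2}/4$, it follows that
$$
\rho(e)\le\frac{m(G_e)}{|Z^1(G,V)|^e|\mathrm{GL}_e(\Bbbk)|}
\le C_G\,q^{-e^2}\left(\frac{|H^1(G,V^\vee)|}{|H^1(G,V)|}\right)^e|\mc R_e|,\qquad C_G:=4|G||H_2(G)|.
$$
If $V\not\cong V^\vee$, then $\mc R_e=0$. If $V\cong V^\vee$, then $V$ carries exactly $q$ invariant bilinear forms. Writing a form on $V^e$ in blocks gives $|\mc R_e|\le q^{\binom e2}|\mc R_1|^e$, so that
\begin{equation}\label{eq2d}
\rho(e)\le C_G\,q^{-\binom e2}(|\mc R_1|/q)^e.
\end{equation}
Suppose first that $|\mc R_1|<q$. In both cases $\sum_rq^{\binom r2}\rho(r)<\infty$. The functions $\prod_{i=1}^k(1-q^{r-i})/(1-q^{-i})$ are polynomials in $q^r$, are bounded in absolute value by $4q^{\binom r2}$, and tend pointwise to $\one_{r=0}$ as $k\to\infty$. Their integrals therefore tend to $\rho(0)$.

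Suppose now that $|\mc R_1|=q$, so that every invariant bilinear form on $V$ is alternating and lies in $\mc R_1$. Take a nonzero one, $\beta$. Since $\beta(\alpha v,w)$ is alternating for every $\alpha\in\Bbbk$, we have $\beta(\alpha v,w)=\beta(v,\alpha w)$, and $\beta$ is the trace of an invariant symplectic form over $\Bbbk$. Choose a central extension of $V\rtimes G$ by $\QZ$ in which the preimage $\widetilde V$ of $V$ has commutator form $\beta$. If $p=2$, then $\widetilde V$ is the pushout of $\mc H$ along $\bZ/4\bZ\to\QZ$, and $\mc H$ is its set of elements of order dividing $4$. Conjugation by $G$ thus preserves $\mc H$ and lifts the representation to $\mathrm{ASp}(V)$. For every $p$, Proposition \ref{prop2a} now shows that the parity of $r$ depends only on $(G,\tau,V)$. If it is odd, then $\rho(0)=0$. If it is even, we use $\prod_{i=1}^k(1-q^{r-2i})/(1-q^{-2i})$ instead. At even $r$ these functions are bounded by $4q^{r^2/4}$, which is $\rho$-integrable by \eqref{eq2d}, and they tend to $\one_{r=0}$.

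\emph{Step 3: the basic open sets.}
Let $G\in\mc S^{\mathrm{cl}}$. Chief factors of groups in $\mc S^{\mathrm{cl}}$ have order at most $\max_{A\in\mc S}|A|$. Hence there are finitely many extensions $E_1,\ldots,E_s$ of $G$ in $\mc S^{\mathrm{cl}}$ whose kernel is a minimal normal subgroup. Let $n_i(f)$ be the number of surjective lifts of $f$ to $E_i$. Then $|\Aut(G)|\,\bP(\pi^{\mc S}\cong G)$ is the expected number of $f\in\Sur(\pi,G)$ with $n_1(f)=\cdots=n_s(f)=0$.

Let $\mc V$ be the set of abelian kernels of the $E_i$. If $E_i$ has kernel $V\in\mc V$, then $V\rtimes G$ is a quotient of $E_i\times_GE_i$, so it also appears in the list. Thus all the $f$ being counted are $\mc V$-tight. Consider the finite measure on $\bZ_{\ge0}^s$ that records the expected number of $\mc V$-tight $f$ with given $(n_1,\ldots,n_s)$. A monomial in the $n_i$ is a sum of numbers of surjective lifts to subgroups of a fiber product of the $E_i$. So all mixed moments of this measure are determined, by \eqref{eq2c} and Step 2.

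If $E_i$ has abelian kernel $V$, then $n_i\le|Z^1(G,V)|$ for tight $f$. If its kernel $N$ is nonabelian, then $N$ is perfect, and any $k$ surjective lifts with distinct kernels combine to a surjection onto the $k$-fold fiber power $E_i^{(k)}$. The spectral sequence gives $m(E_i^{(k)})\le|G||H_2(G)|(|N||H_2(N)|)^k$. Thus the limiting factorial moments of the number of kernels, which is proportional to $n_i$, grow at most exponentially. Each coordinate of a limit measure therefore has finite exponential moments. By the classical method of moments, the mass at the origin is determined.
\end{proof}

\subsection{Twisted permutation representations}\label{Sub23}

For a character $\chi$ of $H_3(H)$, set
$$
Z_\chi(X):=\sum_{f\in\Sur(\pi_1(X),H)}\chi(f_*[X]).
$$
By Fourier inversion, \eqref{eq2b} says that
\begin{equation}\label{eq2e}
\bE(Z_\chi(X_n))\to m(H)\ \text{ if }\chi=1,\qquad \bE(Z_\chi(X_n))\to0\ \text{ if }\chi\ne1.
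\end{equation}
The sums $Z_\chi$ are computed by the mapping class group representations of Dijkgraaf--Witten theory \cite{DW90}. We construct these with the chain-level device of Morita \cite{Mor93}.

Let $C_*(\cdot)$ be the normalized bar complex, with differential $d$. Extend $\chi$ from the $3$-cycles to a homomorphism $\omega$ from $C_3(H)$ to the roots of unity, taking $\omega=1$ if $\chi=1$. Choose $z\in C_2(F)$ with $dz=[\partial]$. Since $H_2(F)=H_3(F)=0$, for each $\phi\in\Gamma_g$ there is $w_\phi\in C_3(F)$, unique up to a boundary, with $dw_\phi=\phi_*z-z$. Uniqueness gives $w_{\phi\phi'}\equiv w_\phi+\phi_*w_{\phi'}$ modulo boundaries. Hence
$$
R_\phi f(x):=\omega(x_*w_\phi)f(x\phi)
$$
is a unitary representation of $\Gamma_g$ on $\ell^2(\Omega)$ with finite image. Let $\Pi_I$ be the orthogonal projection onto the $\Gamma_I$-invariant vectors, with $\Pi_\varnothing:=1$ and $\Pi:=\Pi_{[g]}$. The absolute value of a $\Gamma_I$-invariant vector is constant on $\Gamma_I$-orbits. A \emph{change of gauge} is conjugation by a diagonal unitary operator.

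\begin{lem}\label{lem2c}
\begin{enumerate}
\item For each interval $I$, after a change of gauge, the restriction of $R$ to $\Gamma_I$ is the tensor product of the representation in genus $|I|$ with the identity on the other handles.
\item If $K\le H$ and $\chi$ is trivial on the image of $H_3(K)$, then after a change of gauge $R$ acts on $\ell^2(\Hom(F,K))$ as the permutation representation.
\item There is $v\in\ell^2(\Omega)$ with $|v|=\one_{\Omega^0}$, and $v=\one_{\Omega^0}$ if $\chi=1$, such that, with suitable orientation conventions,
$$
Z_\chi(M_\phi)=\langle\one_{\Os}R_\phi v,v\rangle,\qquad Z_\chi(N_\phi)=\Tr(\one_{\Os}R_\phi).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Any other choice of $z$ has the form $z+dy$, and it conjugates $R$ by the function $x\mapsto\omega(x_*y)$. Let $F'$ be generated by $\partial_I$ and the generators outside $I$. We may take $z=z_I+z'$, where $z_I\in C_2(F_I)$ has boundary $[\partial_I]$ and $z'\in C_2(F')$ has boundary $[\partial]-[\partial_I]$. Every $\phi\in\Gamma_I$ fixes $z'$, so $w_\phi$ can be chosen in $C_3(F_I)$. This proves (a). In (b), we have $\omega=\omega'\circ d$ on $C_3(K)$ for a character $\omega'$ of $C_2(K)$. Then $\omega(x_*w_\phi)=\omega'((x\phi)_*z)/\omega'(x_*z)$, as required.

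For (c), let $p:F\to F$ fix the $a_i$ and kill the $b_i$. The cycle $p_*z$ bounds a chain $y\in C_3(p(F))$, unique up to a boundary. Set $v(x):=\omega(x_*y)^{-1}$ on $\Omega^0$, and $v:=0$ elsewhere. The two right-hand sides do not depend on the choice of $z$. They equal
$$
\sum_{x\in\Os:\ x,\,x\phi\in\Omega^0}\omega(x_*(y+w_\phi-\phi_*y))
\qquad\text{and}\qquad
\sum_{x\in\Os:\ x\phi=x}\omega(x_*w_\phi),
$$
and these sums range over $\Sur(\pi_1(M_\phi),H)$ and $\Sur(\pi_1(N_\phi),H)$. It remains to see that $y+w_\phi-\phi_*y$ and $w_\phi$ represent the images of the fundamental classes in the homology of the two fundamental groups.

Use normalized singular chains with all vertices at the base point; these map naturally to the bar complex of the fundamental group. Take $z$ and $w_\phi$ to come from a fundamental chain $\tilde z$ of $\Sigma_g$ and a $3$-chain $\tilde w$ in $\Sigma_g$ with boundary $\phi_*\tilde z-\tilde z$. In $M_\phi$, collapse the capping disk to the base point. The handlebodies then have fundamental chains with boundaries $\tilde z$ and $\phi_*\tilde z$, which map to $y$ and $\phi_*y$ up to boundaries. Their difference plus $\tilde w$ is a fundamental cycle. The manifold $N_\phi$ is the mapping torus of $\phi$ with the circles over the points of $\partial\Sigma_g$ collapsed, and $\tilde w$ minus the prism over $\tilde z$ is a fundamental cycle. Each simplex of the prism has a constant edge between consecutive vertices, so it maps to zero in the normalized bar complex.
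\end{proof}

\subsection{Orbits in large genus}\label{Sub24}

For $K\le H$, fix a Schur cover $\widetilde K$ and set $\Lambda_K:=[\widetilde K,\widetilde K]$, a group of order $m(K)$. For $x\in\Hom(F,K)$, set $\lambda(x):=\tilde x(\partial)\in\Lambda_K$, where $\tilde x:F\to\widetilde K$ is any lift. This invariant is constant on $\Gamma_g$-orbits and multiplicative under concatenation of tuples. The tuples with $\lambda(x)=1$ are those that factor through the closed surface group and send its fundamental class to $0\in H_2(K)$. Dunfield and Thurston \cite[Section 6]{DT06} (see also \cite[Theorem 1.1]{Sam17}) proved that
\begin{equation}\label{eq2f}
\{x\in\Sur(F,K):\lambda(x)=1\}\text{ is a single $\Gamma_g$-orbit for all large $g$.}
\end{equation}

\begin{lem}\label{lem2d}
The following hold for every $K\le H$ and all large $g$.
\begin{enumerate}
\item The $\Gamma_g$-orbits on $\Sur(F,K)$ are the $m(K)$ fibers of $\lambda$. Each has $(1+o(1))|K|^{2g}/m(K)$ elements.
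\item If $\chi$ is nontrivial on the image of $H_3(K)$, then every $\Gamma_g$-invariant vector vanishes on $\Sur(F,K)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Call a tuple \emph{full} if it generates $K$. A uniformly random tuple $x$ is full with probability $1-o(1)$, and $\lambda(x)$ is the position after $g$ steps of an irreducible aperiodic random walk on $\Lambda_K$. This gives the size of the fibers.

Write $\sim$ for lying in the same orbit, and set $\mathbf e:=(1,1)$. The automorphism $\sigma$ moves a pair one place to the right without changing it. By the pigeonhole principle, every sufficiently long tuple is therefore equivalent to one that ends in $N$ copies of some pair $(a,b)$, where $N$ is a large multiple of $m(\langle a,b\rangle)$. By \eqref{eq2f} for the group $\langle a,b\rangle$, these copies are together equivalent to $(1,a)(1,b)\mathbf e^{N-2}$. Thus, for large $g$, appending $\mathbf e$ maps the orbits of full tuples of length $g$ onto those of length $g+1$. These sets are finite, so the map is eventually bijective. It now suffices to show that full tuples $x,y$ of equal length with $\lambda(x)=\lambda(y)$ satisfy $x\mathbf e^n\sim y\mathbf e^n$ for some $n$.

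Using $\sigma^{\pm1}$, a pair $(1,k)$ can be moved to any place without changing the other pairs. The automorphism $\zeta$ gives
$$
(a,b)(1,k)\sim(ab^{-1},b)(1,kb^{-1})\sim(a,b)(1,kb^{-1}).
$$
Since $(a,b)\sim(a,ba)$, we can also replace $k$ by $k(ba)^{-1}$. Hence $x(1,k)\sim x\mathbf e$ for every full $x$ and every $k\in K$. Choose a long full tuple $w$ with $\lambda(w)=\lambda(x)^{-1}$. By \eqref{eq2f}, both $xw$ and $wy$ are equivalent to one full tuple of the form $\mathbf k=(1,k_1)\cdots(1,k_n)$. Therefore
$$
x\mathbf e^n\sim x\mathbf k\sim xwy\sim\mathbf ky\sim y\mathbf k\sim y\mathbf e^n.
$$

(b) Every class in $H_3(K)$ is the image of the fundamental class of a closed connected oriented $3$-manifold, and every such manifold is an open book with connected binding \cite{Mye78}. By the proof of Lemma \ref{lem2c}(c), there are $n$, $y\in K^{2n}$ and $\phi\in\Gamma_n$ with $y\phi=y$ and $\omega(y_*w_\phi)\ne1$. By (a), for large $g$ every orbit of full tuples contains a tuple $yx'$ that begins with $y$. By Lemma \ref{lem2c}(a), the element $\phi\in\Gamma_{[n]}$ multiplies the coordinate at $yx'$ by a scalar different from $1$. An invariant vector thus vanishes at $yx'$, and hence on its orbit.
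\end{proof}

\section{A uniform spectral gap}\label{Sec3}

Fix $H$ and $\chi$. For $f\in\ell^2(\Omega)$, a position $i$ and an interval $I$, set
$$
\mc E_i(f):=\sum_{s\in S_i}\|f-R_sf\|^2,\qquad\mc E_I(f):=\sum_{\{i,i+1\}\subseteq I}\mc E_i(f).
$$

\begin{prop}\label{prop3}
There are $\gamma>0$, depending only on $S$, and $g_0$, depending only on $S$ and $H$, such that
$$
\mc E_I(f)\ge\gamma\|f-\Pi_If\|^2
$$
for every interval $I$ with $|I|\ge g_0$ and every $f\in\ell^2(\Omega)$.
\end{prop}

We will enlarge an interval one handle at a time. In the martingale method each increment is counted twice, so we need a local operator that multiplies squared norms by less than $1/2$. An average over three mapping classes achieves the factor $1/3+o(1)$ for every $H$.

\subsection{Adding one handle}\label{Sub31}

\begin{lem}\label{lem3a}
For $l\in\{1,2\}$ there is a set $\Phi_l\subseteq\Gamma_2$ with three elements such that, for distinct $\phi,\phi'\in\Phi_l$, the elements $\phi(a_l),\phi(b_l),\phi'(a_l),\phi'(b_l)$ form a basis of $F_{\{1,2\}}$.
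\end{lem}

\begin{proof}
In the notation of \eqref{eq2a}, take $\Phi_1:=\{1,\psi,\theta\psi\}$. The three images of $F_1$ are
$$
\langle a,\ b\rangle,\qquad\langle b^{-1}c,\ d\rangle,\qquad\langle a^{-1}b^{-1}c,\ dc\rangle.
$$
Any two of them generate $F_{\{1,2\}}$, and four generators of a free group of rank four form a basis. Since $\sigma(c)=a$ and $\sigma(d)=b$, we may take $\Phi_2:=\Phi_1\sigma$.
\end{proof}

Let $I$ be an interval with $|I|\ge3$, let $i$ be one of its endpoints, and let $j\in I$ be the neighbor of $i$. Set $I':=I\setminus\{i\}$ and $I'':=I\setminus\{i,j\}$. Let $\Phi_i,\Phi_j\subseteq\Gamma_{\{i,j\}}$ be the sets given by Lemma \ref{lem3a} for these two handles, and define
$$
\mc D:=\{x\in\Omega:K_I(x)\ne K_{I''}(x)\},\qquad
A_l:=\frac13\sum_{\phi\in\Phi_l}R_\phi,\qquad
A:=A_j\one_{\mc D}+A_i\one_{\Omega\setminus\mc D}.
$$
The set $\mc D$ is invariant under $\Gamma_{\{i,j\}}$ and under $\Gamma_{I''}$. In particular,
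\begin{equation}\label{eq3a}
\Pi_{I''}A=A\Pi_{I''},\qquad\Pi_IA=\Pi_I.
\end{equation}

\begin{lem}\label{lem3b}
There is $n_1=n_1(H)\ge3$ such that, if $|I|\ge n_1$, then $\|A\xi\|^2\le\frac25\|\xi\|^2$ for every $\xi$ in the image of $\Pi_{I'}-\Pi_I$.
\end{lem}

\begin{proof}
By Lemma \ref{lem2c}(a) we may assume $I=[g]$. All error terms below are uniform in $\xi$. The two summands of $A\xi$ are supported on $\mc D$ and on its complement, so we estimate them separately.

\emph{Step 1: the part on $\mc D$.}
Set $\mc B:=\{x:K_{I'}(x)\ne K_{I''}(x)\}$. A $\Gamma_{I'}$-orbit on which $K_{I'}=K$ has $(1+o(1))|K|^{2|I'|}/m(K)$ elements by Lemma \ref{lem2d}(a), and only $o(|K|^{2|I'|})$ of them lie in $\mc B$. As $|\xi|$ is constant on these orbits, $\|\one_{\mc B}\xi\|=o(1)\|\xi\|$.

Set $\eta:=\one_{\mc D\setminus\mc B}\xi$. If $\phi\in\Phi_j$ and $R_\phi\eta(x)\ne0$, then $x\in\mc D$ and $x(\phi(F_j))\subseteq K_{I''}(x)$. If this held for two elements of $\Phi_j$, Lemma \ref{lem3a} would give $x(F_{\{i,j\}})\subseteq K_{I''}(x)$, contrary to $x\in\mc D$. The three vectors $R_\phi\eta$ thus have disjoint supports, and
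\begin{equation}\label{eq3b}
\|A_j\one_{\mc D}\xi\|^2\le\tfrac13\|\one_{\mc D}\xi\|^2+o(1)\|\xi\|^2.
\end{equation}

\emph{Step 2: the part off $\mc D$.}
Fix a $\Gamma_g$-orbit $O\subseteq\Sur(F,K)$, and set $O':=O\setminus\mc D$. On $O'$ we have $K_{I'}=K_{I''}=K$. If $\chi$ is nontrivial on the image of $H_3(K)$, then $\xi$ vanishes on $O'$, by Lemma \ref{lem2d}(b) applied to $I'$. Otherwise, Lemma \ref{lem2c}(b) lets us assume that $R$ acts on $\ell^2(O)$ by permutations.

Two points of $O'$ with the same pair $x_i$ have the same value of $\lambda$ on $I'$, so they lie in one $\Gamma_{I'}$-orbit. Hence $\xi(x)=h(x_i)$ on $O'$, for a function $h$ on $K^2$. Let $h_1$ and $h_2$ be the means of $h$ and $|h|^2$ over $K^2$. By Lemma \ref{lem2d}(a) applied to $I''$, each value of $(x_i,x_j)\in K^4$ is taken by $(1+o(1))|O|/|K|^4$ points of $O'$. Therefore $|O\setminus O'|=o(|O|)$, and
$$
\|\one_{O'}\xi\|^2=(1+o(1))|O|h_2,\qquad\sum_{x\in O'}\xi(x)=|O|\bigl(h_1+o(1)h_2^{1/2}\bigr).
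$$
Since $\Pi_I\xi=0$, the sum of $\xi$ over $O$ vanishes. By the Cauchy--Schwarz inequality on $O\setminus O'$, its sum over $O'$ is $o(|O|^{1/2})\|\one_O\xi\|$. It follows that $|O||h_1|^2=o(1)\|\one_O\xi\|^2$.

For distinct $\phi,\phi'\in\Phi_i$, the map $(x_i,x_j)\mapsto((x\phi)_i,(x\phi')_i)$ is a bijection of $K^4$ by Lemma \ref{lem3a}. Hence
$$
\langle R_\phi\one_{O'}\xi,R_{\phi'}\one_{O'}\xi\rangle
=\sum_{x\in O'}h((x\phi)_i)\overline{h((x\phi')_i)}
=|O|\bigl(|h_1|^2+o(1)h_2\bigr)=o(1)\|\one_O\xi\|^2.
$$
Summing over $O$ gives $\|A_i\one_{\Omega\setminus\mc D}\xi\|^2\le\frac13\|\one_{\Omega\setminus\mc D}\xi\|^2+o(1)\|\xi\|^2$. With \eqref{eq3b}, we obtain $\|A\xi\|^2\le(\frac13+o(1))\|\xi\|^2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop3}}\label{Sub32}

By Lemma \ref{lem2c}(a) it suffices to treat the interval $[g]$. Write $\mc E:=\mc E_{[g]}(f)$. In this proof $C$ denotes constants that depend only on $S$.

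Let $I_0\subset I_1\subset\cdots\subset I_N$ be intervals with $|I_1|\ge n_1$, each obtained from the previous one by adding a handle, always on the same side. The vectors $f_k:=(\Pi_{I_{k-1}}-\Pi_{I_k})f$ are mutually orthogonal. For $k\ge2$, let $A$ be the operator attached to $(I,I',I'')=(I_k,I_{k-1},I_{k-2})$, and let $i_k$ be the position $I_k\setminus I_{k-2}$. The elements in Lemma \ref{lem3a} are fixed words in $S\cup S^{-1}$, so
$$
\|f-A^*f\|=\|\one_{\mc D}(f-A_j^*f)+\one_{\Omega\setminus\mc D}(f-A_i^*f)\|\le C\mc E_{i_k}(f)^{1/2}.
$$
By \eqref{eq3a}, $Af_k$ lies in the image of $\Pi_{I_{k-2}}-\Pi_{I_k}$. Hence
$$
\|f_k\|^2=\langle f_k,f\rangle=\langle Af_k,f_{k-1}+f_k\rangle+\langle f_k,f-A^*f\rangle,
$$
and Lemma \ref{lem3b} gives $\|f_k\|\le\sqrt{2/5}\,\|f_{k-1}+f_k\|+C\mc E_{i_k}(f)^{1/2}$. Using $(s+t)^2\le\frac98s^2+9t^2$, we obtain
$$
\|f_k\|^2\le\tfrac9{20}\bigl(\|f_{k-1}\|^2+\|f_k\|^2\bigr)+C\mc E_{i_k}(f).
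$$
The positions $i_k$ are distinct, so summation gives $\sum_{k\ge2}\|f_k\|^2\le\frac92\|f_1\|^2+C\mc E$. Since $\|f_1\|\le\|f-\Pi_{I_1}f\|$,
\begin{equation}\label{eq3c}
\|f-\Pi_{I_N}f\|^2=\|f-\Pi_{I_1}f\|^2+\sum_{k\ge2}\|f_k\|^2\le6\|f-\Pi_{I_1}f\|^2+C\mc E.
\end{equation}

Let $W$ be any interval of length $n_1$. Extending it first to the left end of $[g]$ and then to the right end, two applications of \eqref{eq3c} give
\begin{equation}\label{eq3d}
\|f-\Pi f\|^2\le36\|f-\Pi_Wf\|^2+C\mc E.
\end{equation}
In genus $n_1$, the quadratic form $\mc E_{[n_1]}$ vanishes only on the invariant vectors of a fixed finite-dimensional space. By Lemma \ref{lem2c}(a), we therefore have $\|f-\Pi_Wf\|^2\le C_H\mc E_W(f)$, with $C_H$ independent of $g$ and $W$. Among $\lfloor g/n_1\rfloor$ disjoint choices of $W$, one satisfies $\mc E_W(f)\le\mc E/\lfloor g/n_1\rfloor$. Once $\lfloor g/n_1\rfloor\ge C_H$, this choice turns \eqref{eq3d} into $\|f-\Pi f\|^2\le(36+C)\mc E$. \qed

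\section{Mixing after \texorpdfstring{$g\log g$}{g log g} steps}\label{Sec4}

Let $\kappa>0$. A \emph{$\kappa$-step} is an operator $\frac1{g-1}\sum_{i=1}^{g-1}T_i$, where $T_i=\sum_\phi\nu_i(\phi)R_\phi$ for a probability measure $\nu_i$ on $\Gamma_{\{i,i+1\}}$, and
\begin{equation}\label{eq4a}
\max\{\|T_if\|^2,\|T_i^*f\|^2\}\le\|f\|^2-\kappa\mc E_i(f)\quad\text{for all }f.
\end{equation}
The adjoint of a $\kappa$-step is a $\kappa$-step. Every product $P$ of $\kappa$-steps is a contraction with $P\Pi=\Pi P=\Pi$.

\begin{lem}\label{lem4a}
If $\phi$ is a local random word of length $L$, then $\bE(R_\phi)$ is a product of $L$ $\kappa$-steps. Here $\kappa=\epsilon^2$ for $\epsilon$-spread step laws, and $\kappa=\kappa(H,S,\epsilon)>0$ for $\epsilon$-coset-balanced step laws.
\end{lem}

\begin{proof}
By independence, only \eqref{eq4a} needs to be checked. For spread laws, keep the terms with $\{\phi,\phi'\}=\{1,s\}$, $s\in S_i$, in the identity
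$$
\|f\|^2-\|T_if\|^2=\frac12\sum_{\phi,\phi'}\nu_i(\phi)\nu_i(\phi')\|R_\phi f-R_{\phi'}f\|^2
$$
and in its analogue for $T_i^*$. For coset-balanced laws, let $Q$ be the image of $\Gamma_{\{i,i+1\}}$ under $R$. By Lemma \ref{lem2c}(a), it is a finite group that does not depend on $i$ or $g$. Convolution by an $\epsilon$-coset-balanced measure on $Q$ has norm at most $\exp(-\epsilon/(2|Q|^3))$ on functions of mean zero (\cite[Lemma 3.5]{Gor26}; see \cite[Proposition 2.3]{JL26}). The same bound thus holds for $T_i$ and $T_i^*$ on $\ker\Pi_{\{i,i+1\}}$. Since $\mc E_i(f)\le4|S|\|f-\Pi_{\{i,i+1\}}f\|^2$, \eqref{eq4a} follows.
\end{proof}

\begin{prop}\label{prop4b}
There are $C_1=C_1(S,\kappa)$ and $D=D(H)$ with the following property. If $g$ is large in terms of $H$, $S$ and $\kappa$, and $P$ is a product of at least $C_1g\log g$ $\kappa$-steps, then
$$
\|P-\Pi\|_\tr\le\frac{2D}g,\qquad\|(P-\Pi)v\|\le\frac{2D}g,
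$$
where $v$ is the vector of Lemma \ref{lem2c}(c).
\end{prop}

\subsection{Decay on separated intervals}\label{Sub41}

Let $\gamma$ and $g_0$ be as in Proposition \ref{prop3}, assume $g\ge g_0$, and set $\beta:=\min\{\kappa\gamma/2,1\}$. A \emph{family} is a set $\mc I$ of intervals of length at least $g_0$ at mutual distance at least $2$, so that no position meets two of them. Set
$$
\mc W_{\mc I}:=\bigcap_{I\in\mc I}\ker\Pi_I.
$$
A position is a \emph{boundary position} of $I$ if exactly one of its two handles lies in $I$.

\begin{lem}\label{lem4c}
Let $\mc I$ be a family, $B$ the set of boundary positions of its members, and $f\in\mc W_{\mc I}$ a unit vector. Let $\frac1{g-1}\sum_iT_i$ be a $\kappa$-step.
\begin{enumerate}
\item The vector $\frac1{g-1}\sum_{i\notin B}T_if$ lies in $\mc W_{\mc I}$ and has norm at most $1-(|B|+\beta|\mc I|)/(g-1)$.
\item If $i$ is a boundary position of $I\in\mc I$, then $T_if$ is annihilated by $\Pi_{I\cup\{i,i+1\}}$ and by $\Pi_{J}$ for every $J\in\mc I\setminus\{I\}$.
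\end{enumerate}
\end{lem}

\begin{proof}
The operator $T_i$ commutes with $\Pi_J$ unless $i$ is a boundary position of $J$. By \eqref{eq4a}, $\|T_if\|\le1-\kappa\mc E_i(f)/2$, and Proposition \ref{prop3} gives $\sum_{i\notin B}\mc E_i(f)\ge\sum_{I\in\mc I}\mc E_I(f)\ge\gamma|\mc I|$. This proves (a). For $I^+:=I\cup\{i,i+1\}$ we have $\Pi_{I^+}T_if=\Pi_{I^+}f=\Pi_{I^+}\Pi_If=0$, which proves (b).
\end{proof}

Thus each interval contributes its own decay, but the intervals grow and would eventually collide. We prevent this by repeatedly discarding every second interval. Each round has half as many intervals as the previous one and lasts twice as long, so all rounds contribute equally.

\begin{lem}\label{lem4d}
For every $\Theta>0$ there is $C=C(\Theta,\beta)$ with the following property. Let $d\ge C$ be an integer, let $\mc I$ be a family of intervals at mutual distance at least $4d$, and let $P$ be a product of at least $Cdg$ $\kappa$-steps. Then
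$$
\|P|_{\mc W_{\mc I}}\|_\op\le e^{-\Theta d|\mc I|}.
$$
\end{lem}

\begin{proof}
Set $\alpha:=\Theta+5$ and $\eta:=\beta e^{-\alpha}/2$. Call a family \emph{$d$-separated} if each member lies in the $d$-neighborhood of an interval, called its core, and the cores are at mutual distance at least $4d$. We prove the following assertion for $0\le j\le\lceil\Theta/\eta\rceil$ by induction.
\begin{quote}
$(*_j)$ If $d\ge1/\eta$, $\mc I$ is $d$-separated, and $P$ is a product of at least $(2^j-1)dg$ $\kappa$-steps, then $\|P|_{\mc W_{\mc I}}\|_\op\le e^{-j\eta d|\mc I|}$.
\end{quote}
The case $j=0$ is trivial, and the last case implies the lemma. Assume $(*_j)$ with $j\eta\le\Theta$, and let $d$, $\mc I$ and $P$ be as in $(*_{j+1})$. Set $s_0:=(g-1)\lceil e^{-\alpha}d\rceil\le dg$, and write $P=P'P_1\cdots P_{s_0}$, where each $P_s$ is one step and $P'$ has at least $(2^j-1)2dg$ steps.

\emph{Step 1: states and weights.}
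A \emph{state} is a collection $\mc J$ obtained from $\mc I$ by discarding some members and enlarging each remaining one to an interval $J$ by adding $r_J<d$ handles. Each $J$ lies within distance $2d-1$ of its core, so $\mc J$ is a family. Keeping every second member of $\mc J$ gives a $2d$-separated family of size at least $|\mc J|/2$. By $(*_j)$,
\begin{equation}\label{eq4b}
\|P'|_{\mc W_{\mc J}}\|_\op\le e^{-j\eta d|\mc J|}.
\end{equation}
Define
$$
h_s(r):=\exp\left(-j\eta d-\frac{\beta s}{g-1}\right)+\exp\left(-\alpha(d-r)+\frac{2e^\alpha s}{g-1}\right).
$$
We claim that, for every state $\mc J$ and $0\le s\le s_0$,
\begin{equation}\label{eq4c}
\|P'P_1\cdots P_s|_{\mc W_{\mc J}}\|_\op\le\prod_{J\in\mc J}h_s(r_J).
\end{equation}

\emph{Step 2: proof of the claim.}
For $s=0$ it follows from \eqref{eq4b}. Assume it for $s$, take a unit vector $f\in\mc W_{\mc J}$, and split $P_{s+1}f$ as in Lemma \ref{lem4c}. Set $\varrho_J:=h_s(r_J+1)/h_s(r_J)\ge1$. A boundary position of $J$ leads to the state in which $J$ has one more handle. If $r_J+1=d$, we discard $J$ instead and use $1\le h_s(d)$. In both cases the bound \eqref{eq4c} is multiplied by at most $\varrho_J$. Each interval has at most two boundary positions, so
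$$
\|P'P_1\cdots P_{s+1}f\|
\le\left(1+\sum_{J\in\mc J}\frac{2(\varrho_J-1)-\beta}{g-1}\right)\prod_{J\in\mc J}h_s(r_J)
\le\prod_{J\in\mc J}h_s(r_J)\exp\left(\frac{2(\varrho_J-1)-\beta}{g-1}\right).
$$
Let $p$ be the proportion of $h_s(r_J)$ contributed by its first summand. Then $\varrho_J-1=(1-p)(e^\alpha-1)$, so $2(\varrho_J-1)-\beta\le-p\beta+(1-p)2e^\alpha$. By convexity,
$$
\exp\left(\frac{2(\varrho_J-1)-\beta}{g-1}\right)\le pe^{-\beta/(g-1)}+(1-p)e^{2e^\alpha/(g-1)}=\frac{h_{s+1}(r_J)}{h_s(r_J)}.
$$
This proves \eqref{eq4c}.

\emph{Step 3: conclusion.}
Since $d\ge1/\eta\ge e^\alpha$, we have $e^{-\alpha}d\le s_0/(g-1)\le2e^{-\alpha}d$. Also $(j+2)\eta\le\Theta+1=\alpha-4$. Hence
$$
h_{s_0}(0)\le e^{-(j+2)\eta d}+e^{-(\alpha-4)d}\le2e^{-(j+2)\eta d}\le e^{-(j+1)\eta d}.
$$
Taking $\mc J=\mc I$ and $s=s_0$ in \eqref{eq4c} gives $(*_{j+1})$.
\end{proof}

\subsection{A decomposition of the identity}\label{Sub42}

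For $E=\{j_1<\cdots<j_k\}\subseteq[g]$, set $j_0:=0$ and
$$
Q_E:=\Pi_{(j_k,g]}\prod_{r=1}^k\bigl(\Pi_{(j_{r-1},j_r)}-\Pi_{(j_{r-1},j_r]}\bigr),
$$
where the subscripts are intervals of integers. The factors are commuting orthogonal projections, so $Q_E$ is an orthogonal projection, and $Q_\varnothing=\Pi$. For each $j$ we have the telescoping identity
$$
1=\Pi_{(j,g]}+\sum_{j<j'\le g}\bigl(\Pi_{(j,j')}-\Pi_{(j,j']}\bigr).
$$
Start with $j=0$, multiply the term indexed by $j'$ by the identity for $j'$, and continue in this way. The result is
\begin{equation}\label{eq4d}
1-\Pi=\sum_{\varnothing\ne E\subseteq[g]}Q_E.
\end{equation}

\begin{lem}\label{lem4e}
There is $D=D(H)\ge2$ such that $\operatorname{rank}Q_E\le D^{|E|+1}$ and $\|Q_Ev\|\le D^{|E|+1}$ for all $g$ and $E$.
\end{lem}

\begin{proof}
Let $\Delta$ be the product of the groups $\Gamma_I$, where $I$ ranges over the maximal intervals of $[g]\setminus E$. The image of $Q_E$ consists of $\Delta$-invariant vectors. On each $\Delta$-orbit $O$, the invariant vectors form a space of dimension at most $1$, and an invariant unit vector has absolute value $|O|^{-1/2}$. Hence both $\operatorname{rank}Q_E$ and $\|Q_Ev\|^2$ are bounded by sums over orbits:
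$$
\operatorname{rank}Q_E\le\sum_O1,\qquad\|Q_Ev\|^2\le\sum_O\frac{|O\cap\Omega^0|^2}{|O|}.
$$
Each sum factors over the at most $|E|+1$ intervals and the $|E|$ remaining handles. A handle in $E$ contributes at most $|H|^2$. Consider an interval of length $n$. By Lemma \ref{lem2d}(a), the number of its orbits is bounded independently of $n$. For an orbit $O$ of tuples generating $K$, the ratio $|O\cap\Omega^0|^2/|O|\le|K|^{2n}/|O|$ is bounded as well. So every factor is bounded in terms of $H$.
\end{proof}

Let $N_d(E)$ be the number of blocks $((l-1)d,ld]$, $l\ge1$, that meet $E$.

\begin{lem}\label{lem4f}
For every $\Theta>0$ there is $C=C(\Theta,\beta)$ such that
$$
\|PQ_E\|_\op\le e^{-\Theta dN_d(E)}
$$
whenever $E\ne\varnothing$, $d\ge\max\{C,g_0\}$ is an integer, and $P$ is a product of at least $Cdg$ $\kappa$-steps.
\end{lem}

\begin{proof}
We have $\Pi_IQ_E=0$ whenever $I$ contains one of the intervals $(j_{r-1},j_r]$. This applies to $I=[g]$, and to $I=(p,p']$ for $p<p'$ in $E$. Set $N:=N_d(E)$. If $N\le2$, take $\mc I:=\{[g]\}$. Otherwise choose points $p_1<\cdots<p_N$ of $E$ in distinct blocks, so that $p_{r+s}-p_r>(s-1)d$, and take
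$$
\mc I:=\{(p_r,p_{r+2}]:r\equiv1\ (\mathrm{mod}\ 7),\ r+2\le N\}.
$$
These $\lfloor(N+4)/7\rfloor$ intervals have length greater than $d$ and mutual distance greater than $4d$. In both cases $|\mc I|\ge N/9$, and the image of $Q_E$ lies in $\mc W_{\mc I}$. Apply Lemma \ref{lem4d} with $9\Theta$ in place of $\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4b}]
We use Lemma \ref{lem4f} at two scales. First take $\Theta=6$ and $d=\lceil\log g\rceil$. For large $g$ we obtain $\|PQ_E\|_\op\le e^{-6dN_d(E)}$, provided that $P$ has at least $C_1g\log g$ steps, where $C_1$ depends only on $\beta$. Next take $\Theta=2\log D$ and a scale $d'$ that depends on $H$ and $\beta$ but not on $g$. This requires only $O(g)$ steps, so it applies for large $g$. Since $d'N_{d'}(E)\ge|E|$, it gives $\|PQ_E\|_\op\le D^{-2|E|}$. The geometric mean of the two bounds is
$$
\|PQ_E\|_\op\le D^{-|E|}e^{-3dN_d(E)}.
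$$
At most $(g2^d)^N\le e^{2dN}$ sets $E$ satisfy $N_d(E)=N$. By \eqref{eq4d} and Lemma \ref{lem4e}, both $\|P-\Pi\|_\tr$ and $\|(P-\Pi)v\|$ are at most
\begin{equation*}
\sum_{E\ne\varnothing}D^{|E|+1}\|PQ_E\|_\op\le D\sum_{N\ge1}e^{-dN}\le\frac{2D}g.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1d}]
Take $\chi=1$ and $\kappa=\epsilon^2$. The family $\{[g]\}$ has no boundary positions, so by Lemma \ref{lem4c}(a) each step has norm at most $1-\beta/(g-1)$ on $\ker\Pi$. This proves (a) with $c=\beta$. Part (b) follows from Lemma \ref{lem4a} and Proposition \ref{prop4b}.
\end{proof}

\section{Heegaard splittings and open books}\label{Sec5}

\begin{proof}[Proof of Theorem \ref{thm1b}]
We prove (a) and (b) together. Fix $H$ and $\chi$, set $P:=\bE(R_{\phi_g})$, and let $\kappa$ be as in Lemma \ref{lem4a}. In case (a), take $C:=3C_1(S,\epsilon^2)$, which does not depend on $H$. In either case, for large $g$ we can write $P=P''P'$, where each factor is a product of at least $C_1(S,\kappa)g\log g$ $\kappa$-steps.

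For open books, Lemma \ref{lem2c}(c) and Proposition \ref{prop4b} give
$$
\bE(Z_\chi(N_{\phi_g}))=\Tr(\one_{\Os}\Pi)+O(g^{-1}).
$$
For Heegaard splittings, note that $P-\Pi=(P''-\Pi)(P'-\Pi)$, and that $\one_{\Os}$ commutes with $R$. Applying Proposition \ref{prop4b} to $P'$ and to the adjoint of $P''$, we obtain
$$
\bigl|\bE(Z_\chi(M_{\phi_g}))-\langle\one_{\Os}\Pi v,v\rangle\bigr|\le\|(P'-\Pi)v\|\,\|((P'')^*-\Pi)v\|=O(g^{-2}).
$$

If $\chi\ne1$, then $\one_{\Os}\Pi=0$ for large $g$ by Lemma \ref{lem2d}(b), so both main terms vanish. Let $\chi=1$. Then $\Tr(\one_{\Os}\Pi)$ is the number of orbits on $\Os$, which is $m(H)$ by Lemma \ref{lem2d}(a). The set $\Os\cap\Omega^0$ has $(1+o(1))|H|^g$ elements and lies in the single orbit $O$ on which $\lambda=1$. Hence
$$
\langle\one_{\Os}\Pi v,v\rangle=\frac{|\Os\cap\Omega^0|^2}{|O|}\to m(H).
$$
This proves \eqref{eq2e} for both models. The case $\chi=1$ is the stated limit of the moments, and Proposition \ref{prop2b} gives $\pihat(X_g)\dist\mu$.

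For (c), let $\mc U$ be the set of even $i<g$ such that neither of the positions $i-1$ and $i$ is ever chosen. Then
$$
\bE(|\mc U|)=\left\lfloor\frac{g-1}2\right\rfloor\left(1-\frac2{g-1}\right)^{L_g}\ge g^{1/3-o(1)}.
$$
The events $\{i\in\mc U\}$ are pairwise negatively correlated, because $1-4/(g-1)\le(1-2/(g-1))^2$. So the variance of $|\mc U|$ is at most its mean, and $|\mc U|\to\infty$ in probability. The automorphism $\phi_g$ fixes $a_i$ and $b_i$ for $i\in\mc U$, and preserves the subgroup generated by the other generators. Killing all generators except the $a_i$ with $i\in\mc U$ thus maps $\pi_1(X_g)$ onto a free group of rank $|\mc U|$. Hence the first Betti number of $X_g$ tends to infinity in probability, as does $\#\Sur(\pi_1(X_g),H)$ for every $H\ne1$. The function $\#\Sur(\cdot,H)$ is finite and locally constant on the space of Section \ref{Sub22}, so its values would be tight along a convergent subsequence. No such subsequence can therefore exist.
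\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1c}]
(a) If $X_g$ has positive first Betti number, then $\pi_1(X_g)$ has at least $p-1$ surjections onto $\bZ/p\bZ$, for every prime $p$. Since $m(\bZ/p\bZ)=1$, the upper limit of the probability of this event is at most $1/(p-1)$. Let $p\to\infty$.

(b) Take $\chi=1$, let $P_1$ be the operator of one step, and set $v':=\one_{\Os\cap\Omega^0}$. After $L$ steps the moment at $H$ is
$$
\langle\Pi v',v'\rangle+\Delta(L),\qquad\Delta(L):=\langle P_1^L(1-\Pi)v',v'\rangle,
$$
and the first term tends to $m(H)$. The walk is symmetric and lazy, so $P_1$ is positive semidefinite. Theorem \ref{thm1d}(a) and the spectral theorem give $0\le\Delta(L+s)\le e^{-cs/g}\Delta(L)$ for all $s\ge0$. Let $L_H(g)$ be the least $L$ with $\Delta(L)\le1$. Then $\Delta(L)\le e^{-c(L-L_H(g))/g}$ for $L\ge L_H(g)$, and $\Delta(L)\ge e^{c(L_H(g)-1-L)/g}$ for $L<L_H(g)$. This gives the two limits. The bounds on $L_H(g)$ follow from Theorem \ref{thm1b}(a) and the proof of Theorem \ref{thm1b}(c).
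\end{proof}

\section{Automorphisms of free groups}\label{Sec6}

\begin{proof}[Proof of Theorem \ref{thm1e}]
Replace $\Gamma_I$ by $\Aut(F_I)$ throughout, and let $R$ be the permutation representation on $\ell^2(\Omega)$. We check the inputs of Sections \ref{Sec3} and \ref{Sec4}. The groups are nested, the groups of disjoint intervals commute, and by Nielsen's theorem $\Aut(F_I)$ is generated by the groups of the positions in $I$. Parts (a) and (b) of Lemma \ref{lem2c} hold without a change of gauge, and Lemma \ref{lem3a} is unchanged.

Lemma \ref{lem2d}(a) holds with $\lambda$ trivial and $m(K)$ replaced by $1$. Indeed, a generating tuple of $K$ contains a generating subtuple of length at most $\log_2|K|$, and Nielsen moves can change the other entries arbitrarily. If $2g\ge2\log_2|K|$, we can write a fixed generating set into these other entries and then erase everything else. So $\Aut(F)$ is transitive on $\Sur(F,K)$. The proofs of Propositions \ref{prop3} and \ref{prop4b} and of Lemma \ref{lem4a} now apply as written.

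Set $\Omega_u:=\{x\in\Os:x(a_1)=\cdots=x(a_u)=1\}$ and $P:=\bE(R_{\phi_g})$. The surjections $G_{\phi,u}\to H$ are the fixed points of $\phi$ in $\Omega_u$. Hence
$$
\bE(\#\Sur(G_{\phi_g,u},H))=\Tr(\one_{\Omega_u}P)=\Tr(\one_{\Omega_u}\Pi)+O(g^{-1})=\frac{|\Omega_u|}{|\Os|}+O(g^{-1})\to|H|^{-u}.
$$
Convergence of the moment at every finite $H$ to $|H|^{-u}$ implies convergence in distribution to $\mu_u$; see \cite[Corollary 2.22]{Woo22} and \cite[Propositions 2.1 and 2.2]{JL26}. If $L_g\le\frac13g\log g$, the proof of Theorem \ref{thm1b}(c) gives a free profinite quotient of rank at least $|\mc U|-u$, and we conclude as there.
\end{proof}

\section*{Statement on AI use}

This paper, including its proofs, was written by Claude, an AI model made by Anthropic. It has not been refereed.

\end{document}
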